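# Markovian quantum master equations are exponentially accurate at any system size, with an optimal exponent set by dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d$-dimensional quantum lattices in which every site may couple to a Gaussian environment with exponentially decaying correlations. At weak coupling, we construct a quasi-local Markovian quantum master equation whose residual per site is at most of order $\Gamma\exp[-c(\Gamma\tau)^{-1/d}]$. Here $\Gamma$ is the *local* coupling rate and $\tau$ is the bath correlation time. The bound holds for all times, initial states and system sizes. The previous exponential bound, due to Agerskov and Nathan, involves the *total* coupling rate and gives no information on large lattices. We also solve a driven model in which no memoryless law of motion has a uniform residual below $\Gamma\exp[-C(\Gamma\tau)^{-1/d}]$. The exponent $1/d$ is therefore optimal, and a non-Markovian component can be unavoidable at arbitrarily weak coupling.

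---

Dissipative quantum matter is usually modeled by a linear, time-local equation for its density matrix. As in Ref. [1], we call this a *Markovian quantum master equation* (MQME), whether or not it has Lindblad form. The Bloch-Redfield equation is the simplest example, and time-convolutionless expansions supply its corrections [2].

Rigorous bounds for leading-order MQMEs appear in Refs. [3,4]. Agerskov and Nathan [1] went to high order. For Gaussian baths they found an MQME with residual of order $\Gamma_{\rm tot}e^{-2/\sqrt{\Gamma_{\rm tot}\tau}}$, where $\Gamma_{\rm tot}$ sums the rates of all baths. For $N$ sites with their own baths, however, $\Gamma_{\rm tot}=N\Gamma$, and their bound becomes trivial once $N\Gamma\tau$ is of order one.

Earlier work on extended systems used Lieb-Robinson bounds to derive local Lindblad equations [5], to control their error under an assumption of accelerated dissipation [6], and to establish light cones in the presence of memory [7]. The master equations in these works are of leading order. We therefore ask: *what is the best accuracy an MQME can reach when the system grows at fixed coupling?*

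We show that the worst-case residual per site is
$$\Gamma\exp\big[-\Theta\big((\Gamma\tau)^{-1/d}\big)\big].$$
Theorem 1 gives the upper bound, and Theorem 2 the matching lower bound. Besides removing $N$, this improves the exponent $1/2$ of Ref. [1] to $1$ for chains. It recovers $1/2$ in two dimensions and rules out a size-independent exponent $1/2$ in three. Reference [1] also left open whether some non-Markovian residual is inevitable at weak coupling. Theorem 2 shows that it is.

*Problem introduction—* The system consists of $N$ cells, forming a finite set $\Lambda\subset\mathbb Z^d$ with maximum-norm distance $|x-y|$. Each cell has a Hilbert space of arbitrary finite dimension. The Hamiltonian is
$$H_{\mathcal S}(t)+H_{\mathcal B}+\sqrt\gamma\sum_\alpha X_\alpha\otimes B_\alpha .$$
The operators $X_\alpha$ and $B_\alpha$ are Hermitian, $\|X_\alpha\|=1$, and $X_\alpha$ acts on one cell $x_\alpha$. We write $\alpha\in x$ when $x_\alpha=x$.

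The state at time $0$ is $\rho_0\otimes\rho_{\mathcal B}$, with $\rho_0$ arbitrary. The bath is Gaussian with zero mean and continuous correlations $J_{\alpha\beta}(t-s)={\rm Tr}[\rho_{\mathcal B}\hat B_\alpha(t)\hat B_\beta(s)]$. Hats denote the interaction picture, and $\rho(t)$ is the exact reduced state.

*Correlation timescales and light cone—* We measure the coupling one cell at a time.

**Definition 1** (*Local rate*). Let $h$ be an integrable function such that, for all cells $x$ and all $t\ge0$,
$$4\gamma\sum_{\alpha\in x}\sum_\beta e^{|x_\alpha-x_\beta|}\,|J_{\alpha\beta}(\pm t)|\le h(t). \tag{1}$$
The local rate is $\Gamma=\int_0^\infty h(t)\,dt$.

**Definition 2** (*Correlation time*). We call $\tau$ a correlation time with cutoff $T\in(0,\infty]$ if
$$\int_0^T h(t)\,e^{t/2\tau}dt\le2\Gamma . \tag{2}$$
The remaining tail is $\Gamma_T=\int_T^\infty h(t)\,dt$.

For exponentially decaying $h$ we take $T=\infty$. Then $\Gamma_T=0$ and $\tau$ is independent of $\gamma$. For example, $h\propto e^{-t/\tau}$ saturates Eq. (2).

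Our only assumption on $H_{\mathcal S}$ is a light cone for its propagator $U_{\mathcal S}$. We assume there is an $A\ge1$ with the following property. For every operator $Y$ on a cell $y$, all $t\ge s$ and every integer $r\ge0$, some operator $Y_r$ supported within distance $r$ of $y$ satisfies
$$\|U_{\mathcal S}^\dagger(t,s)YU_{\mathcal S}(t,s)-Y_r\|\le A\|Y\|\,e^{(t-s)/4\tau-2r}. \tag{3}$$
Every bounded finite-range interaction, driven or not, obeys Eq. (3) after sites are grouped into cells of a fixed size (Sec. S.I). We set
$$K=21A\sum_{y\in\mathbb Z^d}e^{-|y|},\qquad \kappa=\frac1{500K^2}.$$

*Preliminaries—* Let $O^L$ and $O^R$ denote left and right multiplication by $O$. Superoperators carry the diamond norm. Latin indices $a,b$ stand for pairs $(\beta,\nu)$ with $\nu\in\{L,R\}$, located in cell $x_\beta$. Define
$$\begin{gathered}\mathcal V_\alpha(t)=-\tfrac i2\big[\hat X^L_\alpha(t)-\hat X^R_\alpha(t)\big],\qquad \mathcal X_{(\beta,\nu)}(t)=\hat X_\beta^\nu(t),\\ j_{\alpha(\beta,L)}=-2i\gamma J_{\alpha\beta},\qquad j_{\alpha(\beta,R)}=2i\gamma J_{\alpha\beta}^* .\end{gathered}\tag{4}$$
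The *vertices* $\mathcal V_\alpha$ and $\mathcal X_a$ have norm at most one. With $\hat{\mathcal U}$ the full evolution superoperator, Wick's theorem gives the exact equation [1,3]
$$\partial_t\hat\rho(t)=\sum_{\alpha,a}\mathcal V_\alpha(t)\int_0^t\!ds\,j_{\alpha a}(t-s)\,{\rm Tr}_{\mathcal B}\big[\hat{\mathcal U}(t,s)\mathcal X_a(s)\hat{\mathcal U}(s,0)\,\rho_0\otimes\rho_{\mathcal B}\big]. \tag{5}$$

We measure how strongly a superoperator $\mathcal A$ acts on cell $y$ at time $t$ by
$$\delta_{y,t}(\mathcal A)=\sup\big\|[\hat Y^\nu(t),\mathcal A]\big\| ,$$
where the supremum runs over $\nu$ and over operators $Y$ on $y$ with $\|Y\|\le1$.

*Local Born-Markov resummation—* To make Eq. (5) time-local, we move $\mathcal X_a(s)$ forward to time $t$. Each vertex it passes produces a commutator, so distant vertices contribute little. The Wick partner of that vertex lies either in the past or in the future. A past partner is itself moved forward. A future partner is recorded until its time arrives, using the following device.

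**Definition 3** (*Scheduled superoperators*). A *schedule* $S$ is a finite set of pairs $(\alpha_i,u_i)$. The integral $\int dS$ sums over the number $k\ge0$ of pairs and over the $\alpha_i$, and integrates over $u_1<\dots<u_k$.

Let $\mathfrak A_u$ be the space of superoperator-valued functions $F(S)$ that vanish unless all times in $S$ exceed $u$, with norm $\|F\|=\int dS\,\|F(S)\|$. Ordinary superoperators are the functions supported on $S=\emptyset$. We define a product and, for $t\ge u$, a map $\pi_t:\mathfrak A_u\to\mathfrak A_t$ by
$$(FG)(S)=\sum_{S'\subseteq S}F(S')G(S\setminus S'),\qquad (\pi_tF)(S)=\int_{S'\subset(u,t]}\!dS'\,\mathcal V(S')F(S'\cup S). \tag{6}$$
Here $\mathcal V(S')$ is the time-ordered product of the $\mathcal V_{\alpha_i}(u_i)$ listed in $S'$. Finally, $\varphi_b(u)\in\mathfrak A_u$ equals the scalar $j_{\alpha b}(w-u)$ on schedules $\{(\alpha,w)\}$ with $w>u$, and vanishes elsewhere.

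**Definition 4** (*Dissipator*). For an integer $R\ge0$ and $0\le s\le t$, let $\mathcal O_a(t,s)\in\mathfrak A_t$ solve
$$\begin{aligned}\mathcal O_a(t,s)&=\mathcal X_a(s)+\int_s^tdu\,\pi_t\mathcal Q_a(u,s),\\ \mathcal Q_a(u,s)&=\sum_{|y-x_a|\le R}\Big(\sum_{b\in y}[\mathcal X_b(u),\mathcal O_a(u,s)]\,\varphi_b(u)+\sum_{\alpha\in y}[\mathcal V_\alpha(u),\mathcal O_a(u,s)]\,\bar{\mathcal O}_\alpha(u)\Big),\\ \bar{\mathcal O}_\alpha(u)&=\sum_b\int_{\max(0,u-T)}^u ds'\,j_{\alpha b}(u-s')\,\mathcal O_b(u,s').\end{aligned}\tag{7}$$
The dissipator of radius $R$ is
$$\Delta_R(t)=\sum_x\Delta_{R,x}(t),\qquad \Delta_{R,x}(t)=\sum_{\alpha\in x}\mathcal V_\alpha(t)\,\bar{\mathcal O}_\alpha(t)(\emptyset). \tag{8}$$

Equation (7) is a spatially truncated, superoperator relative of the $O$-operator equation of Diósi, Gisin and Strunz [8]. Fixed-point equations for time-local generators also appear in Refs. [9,10]. What we add is control that is uniform in the volume.

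Let $N_R\le(2R+1)^d$ be the largest number of cells in a ball of radius $R$.

**Proposition 1** (*Existence and locality*). If $N_R\Gamma\tau\le\kappa$, iterating Eq. (7) from $\mathcal O=0$ converges to a solution. The resulting MQME preserves trace and Hermiticity, and
$$\|\Delta_{R,x}(t)\|+\sum_ye^{|y-x|}\delta_{y,t}\big(\Delta_{R,x}(t)\big)\le36K\Gamma . \tag{9}$$
Stopping after $n$ iterations changes each $\Delta_{R,x}(t)$ by at most $36K\Gamma\,2^{-n}$ in norm.

For $T=\infty$, the first iterate is the Bloch-Redfield dissipator.

*Error bounds—* The residual is a sum of commutators, each of which is small.

**Proposition 2** (*Residual*). If $N_R\Gamma\tau\le\kappa$, then $\partial_t\hat\rho=\Delta_R(t)\hat\rho+\hat\xi(t)$ with $\hat\xi(t)=\sum_\alpha\mathcal V_\alpha(t)\hat\xi_\alpha(t)$. For all $x$, $t$ and $\rho_0$,
$$\sum_{\alpha\in x}\|\hat\xi_\alpha(t)\|_{\rm tr}\le\tfrac19\Gamma e^{-R-1}+2\Gamma_T . \tag{10}$$
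The first term can be dropped if $R$ is at least the diameter of $\Lambda$.

Taking the radius as large as the coupling allows gives our main upper bound.

**Theorem 1** (*Exponential accuracy at any size*). Let $\Gamma\tau\le\kappa$ and $R=\lfloor\frac12(\kappa/\Gamma\tau)^{1/d}-\frac12\rfloor$. For every set of cells $Z\subseteq\Lambda$, every $t$ and every $\rho_0$, the Schrödinger-picture residual obeys
$$\frac{\|{\rm Tr}_{\Lambda\setminus Z}\,\xi(t)\|_{\rm tr}}{|Z|}\le\Gamma\exp\Big[-\frac12\Big(\frac{\kappa}{\Gamma\tau}\Big)^{1/d}\Big]+2\Gamma_T . \tag{11}$$

For $Z=\Lambda$, this controls the same trace norm as Theorem 1 of Ref. [1]. For fixed $Z$, it controls the equations of motion of local observables independently of $N$. The last term vanishes for exponentially decaying correlations.

The construction also sharpens Ref. [1] asymptotically for a finite-dimensional system with no spatial structure, under the moment hypothesis used there.

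**Corollary 1** (*One cell*). Regard the whole system as one cell, with $A=d=1$ and $h=4\gamma\sum_{\alpha\beta}|J_{\alpha\beta}|$. Suppose that $\int_0^\infty h(t)t^i\,dt\le\Gamma\, i!\,\tau_0^i$ for $i\le n$, and that $\Gamma\tau_0\le\kappa$. Then some MQME has $\|\xi(t)\|_{\rm tr}\le2\Gamma(\Gamma\tau_0/\kappa)^n$.

Reference [1] assumes this with $n=\lceil2/\sqrt{\Gamma\tau_0}\rceil$. Corollary 1 multiplies the exponent obtained there by $\ln(\kappa/\Gamma\tau_0)$.

*Optimality from a solvable model—* No other construction can improve the power $1/d$.

**Theorem 2** (*Unavoidable memory*). For each $d$ there is a constant $C$ with the following property. For every $0<\Gamma\tau\le1/4$, there is a model on a cube of at most $C/\Gamma\tau$ qutrits that satisfies Eqs. (1)–(3) with $T=\infty$ and $A=e^4$. It has independent Lorentzian vacuum baths and a driven nearest-neighbor Hamiltonian whose terms have norm at most $1/\tau$.

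In this model there are two initial product states, a time $t_*$ and a single-site observable $O$ with $\|O\|=1$, such that
$$\rho_+(t_*)=\rho_-(t_*),\qquad \big|\partial_t{\rm Tr}[O(\rho_+-\rho_-)]\big|_{t=t_*}\ge2\Gamma\exp\big[-C(\Gamma\tau)^{-1/d}\big]. \tag{12}$$
The same holds on every lattice containing the cube.

Any law $\partial_t\rho=f(t,\rho)$ assigns the same derivative to both states at $t_*$. For one of them, its error in $\partial_t\langle O\rangle$ is therefore at least $\Gamma\exp[-C(\Gamma\tau)^{-1/d}]$. This holds even if $f$ is nonlocal or nonlinear.

The intuition is that operator spreading accelerates decay, an effect familiar from Lindblad dynamics [11]. A coherence that spreads for a time $t$ can be damped roughly as $\exp[-\Gamma t(t/\tau)^d]$, while the bath forgets as $e^{-t/\tau}$. Beyond $t/\tau\sim(\Gamma\tau)^{-1/d}$, the bath can retain information that the system has lost.

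*Discussion—* For exponentially decaying correlations, our results identify a crossover at $N\sim1/\Gamma\tau$. If $N\Gamma\tau\le\kappa$, Proposition 2 gives zero residual. On cubes with $N\Gamma\tau\ge C$, the best worst-case residual per site is $\Gamma\exp[-\Theta((\Gamma\tau)^{-1/d})]$, however large $N$ becomes.

Like Ref. [1], we bound the residual of the equation of motion. Let $\epsilon$ be the right-hand side of Eq. (10). By Duhamel's formula, the error in $\langle O\rangle$ from solving the MQME is at most $\frac\epsilon2\int_0^tds\sum_x\max_{\alpha\in x}\|[\hat X_\alpha(s),\hat O_s]\|$, where $\hat O_s$ is the observable propagated backward by the MQME. Bounding this integral uniformly in $N$ is a separate stability question that we do not settle, since $\Delta_R$ need not have Lindblad form.

Our constants are not optimized, and the bound of Ref. [1] remains numerically better for small systems at moderate coupling. Finally, Theorem 2 uses driving. Whether static Hamiltonians allow a larger exponent remains open.

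---

# Supplemental Material

Section S.I collects the standard facts we use. Sections S.II and S.III prove Propositions 1 and 2. Section S.IV deduces Theorem 1 and Corollary 1, and Sec. S.V proves Theorem 2.

## S.I: Gaussian baths and light cones

Fix a final time $t_f$. Write $\mathcal A|_u$ for a system superoperator applied at time $u$, and let $\mathcal I$ be a finite list of such insertions. Insertions at equal times keep their written order.

Let $\langle\mathcal I\rangle$ be the result of evolving $\rho_0\otimes\rho_{\mathcal B}$ to $t_f$, applying the insertions on the way, and tracing out the bath. Unitary evolution and the partial trace do not increase the trace norm, so
$$\|\langle\mathcal I\rangle\|_{\rm tr}\le\prod_{\mathcal A\in\mathcal I}\|\mathcal A\|. \tag{S1}$$

For a Gaussian bath, the Feynman-Vernon formula [2,12] states that
$$\langle\mathcal I\rangle=\mathcal T\big[\mathcal I\,e^\Phi\big]\rho_0,\qquad \Phi=\sum_{\alpha,b}\int_{0<s<w<t_f}\!dw\,ds\;j_{\alpha b}(w-s)\,\mathcal V_\alpha(w)|_w\,\mathcal X_b(s)|_s , \tag{S2}$$
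where $\mathcal T$ puts later factors to the left. This is Wick's theorem applied to the Dyson series. A contraction equals $J_{\alpha\beta}$ or $J^*_{\alpha\beta}$ according to whether its earlier end acts from the left or the right, which gives Eq. (4).

We call each factor of $\Phi$ a *line*. The total weight of a line is at most $N\Gamma t_f$. The series therefore converges absolutely, which justifies the rearrangements below. Differentiating Eq. (S2) in $t_f$ with $\mathcal I$ empty gives Eq. (5).

Next we verify Eq. (3). For bounded finite-range interactions, the Lieb-Robinson bound [13] provides constants $C_0\ge1$ and $v$ with the following property. An operator of norm one on a set $Z$ of sites, evolved for a time $t$, lies within $C_0|Z|e^{vt-r}$ of an operator supported within $r$ sites of $Z$.

Group the sites into cubes of side $\ell\ge\max(2,8v\tau)$. Since zero is also an allowed approximant, the error at a distance of $r$ cells is at most
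$$\min\big(1,C_0\ell^de^{vt-\ell r}\big)\le\big(C_0\ell^de^{vt-\ell r}\big)^{2/\ell}\le C_0e^d\,e^{t/4\tau-2r}.$$
This is Eq. (3) with $A=C_0e^d$. The grouping replaces $h$ by $\ell^dh$ and leaves $\tau$ unchanged.

## S.II: Proof of Proposition 1: existence and locality

The schedule integral satisfies
$$\int dS\sum_{S'\subseteq S}f(S',S\setminus S')=\int dS'\!\int dS''\,f(S',S''). \tag{S3}$$
Hence $\|FG\|\le\|F\|\|G\|$. Every schedule splits uniquely at time $t$, so also $\|\pi_tF\|\le\|F\|$.

Let $n_y(S)$ count the entries of $S$ located in cell $y$. For $F\in\mathfrak A_t$, define
$$\begin{aligned}\delta_{y,t}(F)&=\int dS\,\big[\delta_{y,t}(F(S))+2n_y(S)\|F(S)\|\big],\\ \|F\|_{x,t}&=\|F\|+\sum_ye^{|y-x|}\delta_{y,t}(F).\end{aligned}$$
The Leibniz rule, the additivity of $n_y$ and the triangle inequality give
$$\delta_{y,t}(FG)\le\delta_{y,t}(F)\|G\|+\|F\|\delta_{y,t}(G),\qquad \|F\|_{x,t}\le e^{|x-x'|}\|F\|_{x',t}. \tag{S4}$$

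**Lemma S1** (*Propagation*). For $F\in\mathfrak A_u$ and $t\ge u$,
$$\|\pi_tF\|_{x,t}\le Ke^{(t-u)/4\tau}\|F\|_{x,u}.$$

*Proof.* We first show that, for an operator $Y$ supported on a set $Z$ of cells,
$$\|[\hat Y^\nu(u),\mathcal A]\|\le2\|Y\|\sum_{z\in Z}\delta_{z,u}(\mathcal A). \tag{S5}$$
Average $\mathcal A$ under conjugation by $\hat W^\nu(u)$, with $W$ a Haar-random unitary on cell $z$. This operation is a contraction and moves $\mathcal A$ by at most $\delta_{z,u}(\mathcal A)$. Doing so for every $z\in Z$ moves $\mathcal A$ by at most $\sum_z\delta_{z,u}(\mathcal A)$. The result commutes with $\hat Y^\nu(u)$, because product unitaries span the operators on $Z$. This proves Eq. (S5).

Now let $Y$ act on cell $y$ with $\|Y\|\le1$, and put $\theta=(t-u)/4\tau$. By Eq. (3),
$$U_{\mathcal S}^\dagger(t,u)YU_{\mathcal S}(t,u)=Y_0+\sum_{r\ge1}(Y_r-Y_{r-1}).$$
The $r$th term is supported within distance $r$ of $y$ and has norm at most $9Ae^{\theta-2r}$. Apply Eq. (S5) to each term. Since $18/(1-e^{-2})<21$,
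$$\delta_{y,t}(\mathcal A)\le21Ae^\theta\sum_ze^{-2|y-z|}\delta_{z,u}(\mathcal A).$$
Writing $\sigma_t=\sum_ye^{|y-x|}\delta_{y,t}$ and summing over $y$, we find $\sigma_t(\mathcal A)\le Ke^\theta\sigma_u(\mathcal A)$.

A vertex obeys $\sigma_w(\mathcal V_\alpha(w))\le2e^{|x_\alpha-x|}$. For $S'\subset(u,t]$, the Leibniz rule therefore yields
$$\sigma_t\big(\mathcal V(S')\mathcal A\big)\le Ke^\theta\Big[\sigma_u(\mathcal A)+2\|\mathcal A\|\sum_ye^{|y-x|}n_y(S')\Big].$$
Set $\mathcal A=F(S'\cup S)$ and integrate over $S'$ and $S$. The last term is the contribution that the entries of $S'$ make to $\|F\|_{x,u}$. The contributions of the entries of $S$ and of $\|F\|$ do not increase. ∎

**Lemma S2** (*One vertex*). Let $\mathcal Y$ be a vertex in cell $y$ at time $t$, and let $F,G\in\mathfrak A_t$. Then
$$\|[\mathcal Y,F]\|\le\delta_{y,t}(F),\qquad \|[\mathcal Y,F]G\|_{x,t}\le2\|F\|_{x,t}\|G\|_{y,t}.$$

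*Proof.* We omit the label $t$. The first inequality follows from the definition of $\delta_y$.

Next, $\delta_z([\mathcal Y,\mathcal A])\le2\delta_z(\mathcal A)$ for every cell $z$. For $z\ne y$ this holds because operators on $z$ commute with $\mathcal Y$. For $z=y$, the left side is at most $2\|[\mathcal Y,\mathcal A]\|\le2\delta_y(\mathcal A)$. Together with $\|[\mathcal Y,\mathcal A]\|\le2\|\mathcal A\|$, this gives $\|[\mathcal Y,F]\|_x\le2\|F\|_x$. By Eq. (S4),
$$\|[\mathcal Y,F]G\|_x\le2\|F\|_x\|G\|+e^{|y-x|}\delta_y(F)\sum_ze^{|z-y|}\delta_z(G).$$
Since $e^{|y-x|}\delta_y(F)\le\|F\|_x$, the second inequality follows. ∎

*Proof of Proposition 1.* At fixed $\Lambda$, all the norms $\|\cdot\|_{x,t}$ are uniformly equivalent to $\int dS\,(1+|S|)\|F(S)\|$. Consider families $\mathcal O_a(t,s)\in\mathfrak A_t$ that are continuous in this norm. Those with finite
$$M(\mathcal O)=\sup_{a,\;t\ge s\ge0}e^{-(t-s)/2\tau}\|\mathcal O_a(t,s)\|_{x_a,t}$$
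form a Banach space. Equations (1), (2) and (S4), together with $|J_{\alpha\beta}(t)|=|J_{\beta\alpha}(-t)|$, give
$$\sum_{b\in y}\|\varphi_b(u)\|_{y,u}\le3\Gamma,\qquad \sum_{\alpha\in y}\|\bar{\mathcal O}_\alpha(u)\|_{y,u}\le2\Gamma M. \tag{S6}$$
Lemma S2 then implies
$$\|\mathcal Q_a(u,s)\|_{x_a,u}\le2N_R\Gamma M(3+2M)\,e^{(u-s)/2\tau}.$$

Let $\mathsf F(\mathcal O)$ be the right-hand side of the first line of Eq. (7). It is again a continuous family. We have $\|\mathcal X_a(s)\|_{x_a,s}\le3$ and
$$\int_s^tdu\,e^{(t-u)/4\tau+(u-s)/2\tau}\le4\tau e^{(t-s)/2\tau}.$$
Lemma S1 and $N_R\Gamma\tau\le\kappa$ therefore give
$$M(\mathsf F(\mathcal O))\le3K+8K\kappa\,M(3+2M).$$
For $M\le6K$ this is at most $3K+720K^3\kappa<6K$, so $\mathsf F$ maps the ball $M\le6K$ into itself.

The same bilinear estimates bound the Lipschitz constant of $\mathsf F$ on this ball by $8K\kappa(3+24K)\le216K^2\kappa<1/2$. Hence there is a unique fixed point with
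$$M(\mathcal O)\le6K, \tag{S7}$$
and the $n$th iterate lies within $6K2^{-n}$ of it. Equation (9) and the iteration error follow from Eqs. (S4) and (S6), using $\|\mathcal V_\alpha(t)\|_{x_\alpha,t}\le3$.

The trace is preserved because each term of $\Delta_R$ has a commutator $\mathcal V_\alpha$ as its leftmost factor. For Hermiticity, consider the antilinear automorphism $\mathcal A^\#(\rho)=\mathcal A(\rho^\dagger)^\dagger$. It fixes $\mathcal V_\alpha$ and exchanges $L$ with $R$ in both $\mathcal X_b$ and $j_{\alpha b}$. It is thus a symmetry of the iteration, and $\Delta_R^\#=\Delta_R$. ∎

## S.III: Proof of Proposition 2: the residual

Fix $t_f$. A *probe after $u$* is a list $\mathcal I$ of insertions of norm at most one, at times in $[u,t_f]$. For $F\in\mathfrak A_u$, define
$$\langle\mathcal I;F\rangle_u=\int_{S\subset(u,t_f)}dS\,\Big\langle\mathcal I\prod_{(\alpha,w)\in S}\mathcal V_\alpha(w)|_w\;\,F(S)|_u\Big\rangle .$$
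By Eq. (S1), this has trace norm at most $\|F\|$. We also allow the bracket to contain one extra insertion at earlier times, namely
$$\psi_\alpha(u)=\sum_b\int_0^uds\,j_{\alpha b}(u-s)\,\mathcal X_b(s)|_s .$$

**Lemma S3** (*Moving an insertion*). Let $u\le t\le t_f$, let $F\in\mathfrak A_u$, and let $\mathcal I$ be a probe after $t$. Then
$$\langle\mathcal I;F\rangle_u=\langle\mathcal I;\pi_tF\rangle_t+\int_u^tdw\,\mathcal C_w(\pi_wF),$$
where
$$\mathcal C_w(G)=\sum_b\big\langle\mathcal I;[\mathcal X_b(w),G]\varphi_b(w)\big\rangle_w+\sum_\alpha\big\langle\mathcal I;[\mathcal V_\alpha(w),G]\psi_\alpha(w)\big\rangle_w .$$

*Proof.* Use Eq. (S2). Fix a schedule $S$ and a term of $e^\Phi$ with $n$ lines. Outside a null set, all vertex times are distinct.

For $w\in[u,t]$, merge $F(S)$ and the scheduled vertices up to time $w$ into the single factor $\mathcal G_w=\mathcal V(S\cap(u,w])F(S)$, placed at time $w$. Let $f(w)$ be the resulting time-ordered product. After integration, $f(u)$ and $f(t)$ give $\langle\mathcal I;F\rangle_u$ and $\langle\mathcal I;\pi_tF\rangle_t$.

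The function $f$ is piecewise constant. It does not change when $w$ passes a scheduled vertex, since that vertex already stands immediately to the left of $\mathcal G_w$. When $w$ passes a vertex $\mathcal Y$ of a line, the adjacent factors $\mathcal Y\mathcal G_w$ become $\mathcal G_w\mathcal Y$. Thus $f(u)-f(t)$ is a sum over such vertices, with $[\mathcal Y,\mathcal G_w]$ inserted at the time of $\mathcal Y$.

The line containing $\mathcal Y$ can be chosen in $n$ ways. This turns $1/n!$ into $1/(n-1)!$, so the other lines sum back to $e^\Phi$. The other end of the chosen line sums to $\varphi_b(w)$ if $\mathcal Y=\mathcal X_b(w)$, and to $\psi_\alpha(w)$ if $\mathcal Y=\mathcal V_\alpha(w)$. Integrating over $S$ turns $\mathcal G_w$ into $\pi_wF$. ∎

*Proof of Proposition 2.* Let $\mathcal I$ be a probe after $t$. Apply Lemma S3 to $\mathcal X_a(s)$ at time $s$, and to each $\mathcal Q_a(u,s)$ at time $u$. Integrate over $u$, add the results and use Eq. (7). This gives
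$$\langle\mathcal I;\mathcal X_a(s)\rangle_s-\langle\mathcal I;\mathcal O_a(t,s)\rangle_t=\int_s^tdu\,\Big[\mathcal C_u\big(\mathcal O_a(u,s)\big)-\langle\mathcal I;\mathcal Q_a(u,s)\rangle_u\Big]. \tag{S8}$$

Define
$$\epsilon=\sup_{y,\;u\le t_f}\;\sum_{\alpha\in y}\;\sup_{\mathcal I'}\big\|\langle\mathcal I';\psi_\alpha(u)-\bar{\mathcal O}_\alpha(u)\rangle_u\big\|_{\rm tr},$$
where $\mathcal I'$ runs over probes after $u$. This is finite by Eqs. (S1) and (S6). We bound the integrand of Eq. (S8) cell by cell, abbreviating $\mathcal O=\mathcal O_a(u,s)$.

*Cells with $|y-x_a|>R$.* These appear only in $\mathcal C_u$. By Eq. (S1) and Lemma S2, each contributes at most $2\Gamma\delta_{y,u}(\mathcal O)$.

*Cells with $|y-x_a|\le R$.* The terms containing $\varphi_b$ cancel, leaving
$$\sum_{\alpha\in y}\big\langle\mathcal I;G_\alpha\,[\psi_\alpha(u)-\bar{\mathcal O}_\alpha(u)]\big\rangle_u,\qquad G_\alpha=[\mathcal V_\alpha(u),\mathcal O].$$
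Use Eq. (S3) to integrate separately over the schedule $S$ of $G_\alpha$. For each $S$, the list formed by $\mathcal I$, the vertices of $S$ and $G_\alpha(S)|_u/\|G_\alpha(S)\|$ is a probe after $u$. The cell therefore contributes at most $\epsilon\max_{\alpha\in y}\|G_\alpha\|\le\epsilon\,\delta_{y,u}(\mathcal O)$.

Summing over cells bounds the integrand by $(\epsilon+2\Gamma e^{-R-1})\|\mathcal O\|_{x_a,u}$. By Eq. (S7), the left side of Eq. (S8) then has trace norm at most
$$12K\tau\,e^{(t-s)/2\tau}\big(\epsilon+2\Gamma e^{-R-1}\big).$$

Multiply by $|j_{\alpha a}(t-s)|$, sum over $a$ and $\alpha\in y$, and integrate over $t-s\le T$ using Eq. (2). The part of $\psi_\alpha(t)$ with $t-s>T$ contributes at most $\Gamma_T$ per cell, by Eq. (S1). We obtain
$$\epsilon\le\Gamma_T+24K\Gamma\tau\big(\epsilon+2\Gamma e^{-R-1}\big).$$
Since $24K\Gamma\tau\le24K\kappa<1/20$, it follows that $\epsilon\le2\Gamma_T+\frac19\Gamma e^{-R-1}$. If no cells lie beyond distance $R$, the term $e^{-R-1}$ never arises.

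Finally, take $t=t_f$ and the empty probe. Equation (5) reads $\partial_t\hat\rho=\sum_\alpha\mathcal V_\alpha(t)\langle\psi_\alpha(t)\rangle$. Only the empty schedule fits in $(t,t_f)$, so $\langle\emptyset;\bar{\mathcal O}_\alpha(t)\rangle_t=\bar{\mathcal O}_\alpha(t)(\emptyset)\hat\rho(t)$. The proposition follows with $\hat\xi_\alpha(t)=\langle\emptyset;\psi_\alpha(t)-\bar{\mathcal O}_\alpha(t)\rangle_t$. ∎

## S.IV: Proof of Theorem 1 and Corollary 1

*Proof of Theorem 1.* The chosen radius satisfies $(2R+1)^d\Gamma\tau\le\kappa$, so Proposition 2 applies. It also satisfies
$$e^{-R-1}<e^{1/2}\exp\big[-\tfrac12(\kappa/\Gamma\tau)^{1/d}\big].$$
In the Schrödinger picture, $\xi=-\frac i2\sum_\alpha[X_\alpha,\xi_\alpha]$. The partial trace annihilates every term with $x_\alpha\notin Z$. Equation (10) bounds the remaining terms and gives Eq. (11). ∎

*Proof of Corollary 1.* For one cell, Eq. (3) holds with $A=1$ for any $\tau$. Choose $\tau=\kappa/\Gamma\ge\tau_0$, $T=n\tau$ and $R=0$.

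For $i\le n$ we have $\int_0^Tht^i\,dt\le\Gamma\, i!\,\tau^i$ by assumption. For $i>n$,
$$\int_0^Tht^i\,dt\le T^{i-n}\,\Gamma\, n!\,\tau^n=\Gamma\, n^{i-n}n!\,\tau^i\le\Gamma\, i!\,\tau^i .$$
Expanding $e^{t/2\tau}$ now proves Eq. (2). Moreover, $\Gamma_T\le\Gamma\, n!\,\tau_0^n/T^n\le\Gamma(\tau_0/\tau)^n$. Proposition 2, without its first term, completes the proof. ∎

## S.V: Proof of Theorem 2

We use units with $\tau=1$ and put $\eta=\sqrt\gamma$.

### A. The model

Place a qutrit with levels $g,m,e$ on each site of $\{0,\dots,L\}^d$. Each site is one cell. The coupling is
$$i\eta\sum_x\big(|g\rangle\langle e|_x\,B_x^\dagger-|e\rangle\langle g|_x\,B_x\big),$$
where the $B_x$ are annihilation operators of independent vacuum baths with $\langle\hat B_x(t)\hat B_x^\dagger(s)\rangle=e^{-|t-s|}$.

Writing $B_x=B_{x1}+iB_{x2}$ gives two Hermitian couplings per site, with system operators of norm one. All four correlation functions have modulus $e^{-|t|}/4$. We may thus take $h=4\eta^2e^{-t}$ and $T=\infty$. Then $\Gamma=4\eta^2$, and the hypothesis $\Gamma\tau\le1/4$ means $\eta\le1/4$.

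Our Hamiltonians $H_{\mathcal S}(t)$ will annihilate $|G\rangle=|g\cdots g\rangle$, so $|G\rangle|{\rm vac}\rangle$ is stationary. The reduced dynamics therefore sends
$$|\chi_0\rangle\langle G|\;\mapsto\;|\chi(t)\rangle\langle G|,\qquad |\chi(t)\rangle=\langle{\rm vac}|U(t)|\chi_0,{\rm vac}\rangle , \tag{S9}$$
where $U(t)$ is the full propagator.

In computing this vacuum amplitude, each bath can be replaced by one mode $B_x$ with non-Hermitian Hamiltonian $-iB_x^\dagger B_x$, a pseudomode [14]. Indeed, the time-ordered contractions agree, so Wick's theorem gives the same Dyson series.

Drive a site with $i\Omega(t)(|e\rangle\langle m|-|m\rangle\langle e|)$. The state $|g,0\rangle$ of the site and its mode is inert. The amplitudes $c=(c_m,c_e,c_1)$ of $|m,0\rangle$, $|e,0\rangle$ and $|g,1\rangle$ obey the closed real system
$$\dot c_m=-\Omega c_e,\qquad \dot c_e=\Omega c_m-\eta c_1,\qquad \dot c_1=\eta c_e-c_1 . \tag{S10}$$
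In particular, $\partial_t|c|^2=-2c_1^2$. Over a time $t$, the norm does not grow and shrinks by at most a factor $e^{-t}$.

**Lemma S4** (*Attenuating pulse*). There is a pulse on $[0,\pi]$ with $|\Omega|\le1$ that maps $(1,0,0)$ to $(q,0,0)$, where $\eta^2/14\le\ln(1/q)\le\eta^2/13$.

*Proof.* We prescribe the mode amplitude and solve for the drive, as in single-photon shaping [15]. Let $f=\frac14\sin^2t$ and set
$$c_1=\eta f,\quad c_e=\dot f+f,\quad c_m=\Big(1-c_e^2-c_1^2-2\!\int_0^t\!c_1^2\Big)^{1/2},\quad \Omega=\frac{\dot c_e+\eta c_1}{c_m}.$$
The last two equations in (S10) hold by construction. The first follows by differentiating $c_m^2$.

We have $|c_e|\le1/2$, $c_m>0.8$ and $|\dot c_e+\eta c_1|<0.6$, so $|\Omega|<1$. Both $c_e$ and $c_1$ vanish at the endpoints. Finally $q^2=1-3\pi\eta^2/64$, which gives the stated bounds for $\eta\le1/4$. ∎

### B. The protocol

Give each site $x\ne0$ a neighboring *parent* $x'$ whose coordinate sum is smaller by one. The protocol has three stages.

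1. Drive the origin with $\Omega=1$ for unit time.

2. Turn that drive off and do the following.
   - For $k=1,\dots,dL$ in turn, apply $\frac{i\pi}{16}\sum_x|m\rangle\langle m|_{x'}\otimes(|m\rangle\langle g|-|g\rangle\langle m|)_x$ for time $8$. The sum runs over sites with coordinate sum $k$.
   - Apply $L$ successive pulses from Lemma S4 to all sites except the origin.
   - Undo the $dL$ steps, in reverse order and with opposite sign.

3. Drive the origin with $\Omega=-1$ for unit time.

Stage 2 lasts $t_2=(16d+\pi)L$.

Within each step that couples sites, all terms commute, so the step enlarges a support by at most one site in each direction. An interval of length $t$ meets at most $t/8+2$ such steps. The error in Eq. (3) is thus zero for $r\ge t/8+2$, and at most $\|Y\|$ otherwise. This proves Eq. (3) with $A=e^4$.

Start with all sites except the origin in $|g,0\rangle$, and let $c$ denote the amplitudes at the origin. Consider stage 2.

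If the origin is in $|m,0\rangle$, every other site is rotated from $g$ to $m$, attenuated $L$ times, and returned to $|g,0\rangle$. The baths do not act during the rotations, because the coupling annihilates $|g,0\rangle$ and $|m,0\rangle$. Hence $c_m$ is multiplied by
$$p=q^{L[(L+1)^d-1]} .$$
If the origin is in the span of $|e,0\rangle$ and $|g,1\rangle$, no other site is affected. The pair $(c_e,c_1)$ then follows Eq. (S10) with $\Omega=0$.

Choose $L=\lceil(300d/\eta^2)^{1/d}\rceil$. Lemma S4 gives $\ln(1/p)\ge\eta^2L^{d+1}/14>21dL$. On the other hand, $t_2+\ln(30/\eta^2)\le(17d+\pi)L<21dL$. Together with the upper bound in Lemma S4, this yields
$$e^{-C_1\eta^{-2/d}}\le p<\frac{\eta^2}{30}e^{-t_2}, \tag{S11}$$
where $C_1$ depends only on $d$.

### C. Two states that meet

**Lemma S5** (*A singular time*). There are a time $t_*$ in the interior of stage 3 and a real unit initial vector $(c_m,c_e,0)$ such that $c_m(t_*)=c_e(t_*)=0$ and $|c_1(t_*)|\ge e^{-2}p$.

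*Proof.* Let $c$ and $c'$ be the solutions that start from $(1,0,0)$ and $(0,1,0)$. Form their minors
$$D=c_mc_e'-c_ec_m',\qquad P=c_mc_1'-c_1c_m',\qquad Q=c_ec_1'-c_1c_e',$$
and put $W=P+iQ$. Equation (S10) gives
$$\dot D=-\eta\,{\rm Re}\,W,\qquad \dot W=(i\Omega-1)W+\eta D . \tag{S12}$$
Under this flow, $D^2+|W|^2$ does not increase. We show that $D$ changes sign, using $I=\int_0^1e^{-u}\sin u\,du>0.245$.

*Stage 1.* Initially $D=1$ and $W=0$, so
$$W(t)=\eta\int_0^te^{(i-1)u}D(t-u)\,du.$$
Hence $|W|\le\eta$ and $D\ge1-\eta^2$ throughout the stage. At its end, $D>|P|$ and $Q\ge\eta(1-\eta^2)I\ge\eta/5$.

*Stage 2.* The net effect is the flow (S12) with $\Omega=0$, followed by multiplication of $(D,P)$ by $p$. Under this flow, the ratio $z=P/D$ obeys $\dot z=\eta-z+\eta z^2$. This vector field points inward at $z=\pm1$, so $|z|\le1$ persists and $D$ stays positive. At the end of the stage,
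$$D>0,\qquad D^2+P^2\le p^2,\qquad Q=Q_2\ge\eta e^{-t_2}/5 .$$

*Stage 3.* Split the initial value of $(D,W)$ into $(0,iQ_2)$ and a remainder of norm at most $p$. The remainder contributes at most $p$ to the final value of $D$.

For the first part, let $u$ be the elapsed time. We have $|W|\le Q_2$, and hence $|D|\le\eta Q_2$. It follows that $|W(u)-iQ_2e^{-(1+i)u}|\le\eta^2Q_2$. Since ${\rm Re}[ie^{-(1+i)u}]=e^{-u}\sin u$, this part ends with
$$D\le-\eta Q_2(I-\eta^2)\le-\eta Q_2/6 .$$
Altogether, the final value obeys $D\le p-\eta^2e^{-t_2}/30$, which is negative by Eq. (S11).

Thus $D(t_*)=0$ at some interior time of stage 3. A real unit combination of $c$ and $c'$ then has $c_m(t_*)=c_e(t_*)=0$. Its norm shrinks by at most $e^{-1}$ in each of stages 1 and 3, and by at most $\min(p,e^{-t_2})=p$ in stage 2. Therefore $|c_1(t_*)|\ge e^{-2}p$. ∎

*Proof of Theorem 2.* Let $|\chi_0\rangle$ have the origin in the initial state $c_m|m\rangle+c_e|e\rangle$ from Lemma S5, and all other sites in $g$. Take the product states $(|G\rangle\pm|\chi_0\rangle)/\sqrt2$. By Eq. (S9),
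$$\rho_+(t)-\rho_-(t)=|\chi(t)\rangle\langle G|+|G\rangle\langle\chi(t)| .$$
During stage 3, the only components of $\chi(t)$ are $c_m(t)$ and $c_e(t)$. Hence $\rho_+(t_*)=\rho_-(t_*)$.

For $O=|g\rangle\langle e|+|e\rangle\langle g|$ at the origin, ${\rm Tr}[O(\rho_+-\rho_-)]=2c_e$. Equations (S10) and (S11), together with $\Gamma=4\eta^2\le\eta$, give
$$|2\dot c_e(t_*)|=2\eta|c_1(t_*)|\ge2\Gamma\exp\big[-2-C_1\eta^{-2/d}\big].$$
Since $\Gamma\tau=4\eta^2\le1/4$, this is Eq. (12) for a suitable $C$ depending only on $d$. After enlarging $C$, the cube has $(L+1)^d\le C/\Gamma\tau$ sites. Any additional sites can be left undriven in $g$, where they have no effect. ∎
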